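\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\ol}{\overline}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ipr}[1]{\langle #1\rangle}

\title[$L^p$-regularity on Rudin ball quotients]{A short proof of the $L^p$-regularity of the Bergman projection of Rudin ball quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the kernel estimate by which Chakrabarti and Monguzzi settled the $L^p$-regularity problem for Rudin ball quotients in $\C^2$. The proof works in every dimension.
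\end{abstract}
\maketitle

\section{Introduction and Main Results}

For a bounded domain $D\subseteq\C^n$, write $P_D$ for the Bergman projection, that is, the orthogonal projection of $L^2(D)$ onto its subspace of holomorphic functions, and write $K_D$ for its integral kernel. The \emph{$L^p$-regularity problem} asks for the exponents $p\in[1,\infty]$ that admit a constant $C$ with
\begin{equation}\label{eq:basic}
\|P_Df\|_{L^p}\leqslant C\|f\|_{L^p}\qquad\forall f\in L^2(D)\cap L^p(D).
\end{equation}
On the unit ball $B_n$ these are the exponents $1<p<\infty$ \cite{FR}. On other domains the range may be smaller; an overview is given in \cite{Zey}.

Quotients of a model domain by a finite group are a natural class on which to study the problem. Quotients of the polydisc are treated in \cite{CKY,BCEM,HW}. For quotients of $B_2$ by reflection groups, Dall'Ara and Monguzzi \cite{DM} obtained the range $(1,\infty)$ in an infinite family of examples. Chakrabarti and Monguzzi \cite{CM} then obtained it for all such quotients, by means of a pointwise kernel estimate. Here we derive that estimate, in any dimension, from the triangle inequality and a classical inequality for products of polynomials.

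\subsection{Rudin ball quotients}
A \emph{reflection} is a unitary map of finite order whose fixed points form a hyperplane. Throughout, $G\subseteq U(n)$ is a finite group generated by reflections. The algebra of $G$-invariant polynomials has $n$ algebraically independent homogeneous generators \cite{LT}. Taken as components, they define an \emph{orbit map} $\pi:\C^n\to\C^n$. The image $D=\pi(B_n)$ is called a \emph{Rudin ball quotient}. It is a bounded domain, the map $\pi:B_n\to D$ is proper, and its fibers are the orbits of $G$; see \cite[Theorem 1.6]{Rud82} and \cite[Proposition 1.7]{DM}.

We denote the complex Jacobian determinant of $\pi$ by $J$. Differentiating $\pi(g.z)=\pi(z)$ gives $J(g.z)\det g=J(z)$, so $|J|$ is $G$-invariant. Since almost every orbit has $|G|$ points,
\begin{equation}\label{eq:change}
\int_D\varphi=\frac1{|G|}\int_{B_n}(\varphi\circ\pi)\,|J|^2
\end{equation}
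for measurable $\varphi\geqslant0$. All integrals are taken with respect to Lebesgue measure.

\subsection{Lifting the problem to the ball}
As in \cite{BCEM,DM,CM}, we work on $B_n$ rather than on $D$. The Bergman kernel of the ball is $K_{B_n}(z,w)=c_n(1-\ipr{z,w})^{-n-1}$, where $1/c_n$ is the volume of $B_n$. Put
\[
K_G(z,w)=\frac1{|G|}\sum_{g\in G}K_{B_n}(z,g.w)\,\ol{\det g}.
\]
Bell's transformation rule for proper holomorphic maps \cite[Theorem 1]{Bell} states that
\[
J(z)K_D(\pi(z),\omega)=\sum_kK_{B_n}(z,\phi_k(\omega))\,\ol{\det\phi_k'(\omega)},
\]
where the $\phi_k$ are the local inverses of $\pi$ near a regular value $\omega$. For generic $w$ and $\omega=\pi(w)$, these inverses are the maps $g\circ\phi$, $g\in G$, where $\phi(\omega)=w$. Therefore
\begin{equation}\label{eq:bell}
J(z)\,K_D(\pi(z),\pi(w))\,\ol{J(w)}=|G|\,K_G(z,w),
\end{equation}
and by continuity this holds on all of $B_n\times B_n$. The kernel that governs \eqref{eq:basic} is
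\[
K_{G,p}(z,w)=|J(z)|^{\frac2p-1}K_G(z,w)\,|J(w)|^{1-\frac2p}.
\]
By \eqref{eq:bell},
\begin{equation}\label{eq:KGp}
|K_{G,p}(z,w)|=\frac1{|G|}\,|J(z)|^{\frac2p}\,|K_D(\pi(z),\pi(w))|\,|J(w)|^{2-\frac2p}.
\end{equation}
For $1\leqslant p\leqslant\infty$ the right side is continuous on $B_n\times B_n$, and it gives the meaning of $|K_{G,p}|$ at the points where $J(z)J(w)=0$.

\subsection{Main Results}

\begin{theorem}\label{thm:main}
Let $n\geqslant1$. There is a constant $C$, depending only on $n$ and $|G|$, such that
\begin{equation}\label{eq:main}
|K_{G,p}(z,w)|\leqslant C\sum_{g\in G}|K_{B_n}(g.z,w)|
\end{equation}
for all $p\in[1,\infty]$ and all $z,w\in B_n$.
\end{theorem}

\begin{corollary}\label{cor:main}
On a Rudin ball quotient $D\subseteq\C^n$, the estimate \eqref{eq:basic} holds exactly when $1<p<\infty$.
\end{corollary}

For $n=2$ and $1<p<\infty$, Theorem \ref{thm:main} is \cite[Theorem 1.4]{CM}, and for $n=2$ the corollary is \cite[Corollary 1.5]{CM}. To our knowledge, both statements are new for general $G$ when $n\geqslant3$.

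The proof in \cite{CM} splits $\ol{B_2}\times\ol{B_2}$ into regions indexed by $G$ and studies how they overlap. It then treats cyclic groups by a series expansion and reduces to that case through a coset decomposition. It relies on the fact that distinct reflecting lines in $\C^2$ meet only at the origin.

We keep one idea from \cite[Section 2]{CM} (compare \cite[Lemma 4.1]{DM}): once $K_G$ is written over a common denominator, its numerator is divisible by $J$. The new step is to restrict this factorization to the segment that joins $z$ to the nearest point of the orbit of $w$. On that segment the numerator can be bounded term by term, and a bound for a product of polynomials gives a bound for its factors. No decomposition into regions or special case is needed, and the way the reflecting hyperplanes intersect plays no role.

\section{Preliminary results}

The three lemmas of this section are classical, and we include their short proofs.

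For each reflecting hyperplane $Y$ of $G$, let $\rho_Y$ be a unit normal and let $m_Y$ be the order of the cyclic subgroup of $G$ that fixes $Y$ pointwise. By \cite[Theorem 9.8]{LT}, there is a constant $c_\pi\neq0$ such that
\begin{equation}\label{eq:jacobian}
J(z)=c_\pi\prod_Y\ipr{z,\rho_Y}^{m_Y-1}.
\end{equation}

\begin{lemma}[{\cite[Lemma 9.10]{LT}}]\label{lem:skew}
If a polynomial $Q$ satisfies $Q(g.u)=\ol{\det g}\;Q(u)$ for all $g\in G$, then $J$ divides $Q$.
\end{lemma}

\begin{proof}
Fix $Y$ and choose orthonormal coordinates with $u_1=\ipr{u,\rho_Y}$. Then $G$ contains $\operatorname{diag}(\theta,1,\dots,1)$, where $\theta$ is a primitive $m_Y$-th root of unity. Hence the exponent of $u_1$ in each monomial of $Q$ is congruent to $-1$ modulo $m_Y$, and $u_1^{m_Y-1}$ divides $Q$. The factors in \eqref{eq:jacobian} are pairwise coprime, so their product divides $Q$.
\end{proof}

The next lemma is a qualitative form of the inequalities of Kneser, Gel'fond and Mahler for products of polynomials; see \cite{Mah,Pri} for explicit constants and history. We write $[a,b]$ for the real segment joining $a,b\in\C^n$.

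\begin{lemma}\label{lem:product}
For each integer $N\geqslant0$ there is a constant $A_N$ such that
\[
|f_1(a)|\,|f_2(b)|\leqslant A_N\max_{[a,b]}|f_1f_2|
\]
for all $a,b\in\C^n$ and all polynomials $f_1,f_2$ on $\C^n$ of degree at most $N$.
\end{lemma}

\begin{proof}
Give the space of one-variable polynomials of degree at most $N$ the norm $\|q\|=\max_{[0,1]}|q|$. A product of nonzero polynomials is nonzero, so $\max_{[0,1]}|q_1q_2|$ has a positive minimum $1/A_N$ on the compact set $\{\|q_1\|=\|q_2\|=1\}$. By homogeneity, $\|q_1\|\|q_2\|\leqslant A_N\max_{[0,1]}|q_1q_2|$ for all $q_1,q_2$ in the space. Now take $q_j(t)=f_j(a+t(b-a))$.
\end{proof}

\begin{lemma}[{\cite[Proposition 5.1.2]{Rud80}}]\label{lem:triangle}
The function $\delta(a,b)=|1-\ipr{a,b}|^{1/2}$ satisfies $\delta(a,c)\leqslant\delta(a,b)+\delta(b,c)$ for all $a,b,c\in B_n$.
\end{lemma}

\begin{proof}
Let $x=(a-b,\sqrt{1-|b|^2})$ and $y=(c-b,\sqrt{1-|b|^2})$ in $\C^{n+1}$. Then
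\[
1-\ipr{a,c}=(1-\ipr{a,b})+(1-\ipr{b,c})-\ipr{x,y}.
\]
We have $|x|^2=1+|a|^2-2\operatorname{Re}\ipr{a,b}\leqslant2\delta(a,b)^2$, and likewise $|y|^2\leqslant2\delta(b,c)^2$. The Cauchy--Schwarz inequality now gives $\delta(a,c)^2\leqslant(\delta(a,b)+\delta(b,c))^2$.
\end{proof}

\section{Bounds on $K_{G,p}$}

Set
\[
S(z,w)=\sum_{g\in G}|K_{B_n}(g.z,w)|=\sum_{g\in G}|K_{B_n}(z,g.w)|.
\]
Replacing $g$ by $g^{-1}$ in the sums shows that $S(z,w)=S(w,z)$ and $K_G(z,w)=\ol{K_G(w,z)}$. Theorem \ref{thm:main} will follow from this symmetry and the case $p=\infty$, which we prove first.

\begin{proposition}\label{prop:key}
Let $N=(n+1)(|G|-1)$ and $C=4^NA_N/|G|$. Then, for all $z,w\in B_n$,
\[
|J(w)|\,|K_G(z,w)|\leqslant C\,|J(z)|\,S(z,w).
\]
\end{proposition}

\begin{proof}
Fix $z$ and $w$, and let $L_h(u)=1-\ipr{u,h.w}$ for $h\in G$. Then
\[
K_G(u,w)=\frac{c_n}{|G|}\,\frac{Q(u)}{\prod_{h\in G}L_h(u)^{n+1}},
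\qquad
Q(u)=\sum_{g\in G}\ol{\det g}\prod_{h\neq g}L_h(u)^{n+1}.
\]
The polynomial $Q$ has degree at most $N$, and we may assume that it is not identically zero. For $k\in G$ we have $L_h(k.u)=L_{k^{-1}h}(u)$, so $Q(k.u)=\ol{\det k}\;Q(u)$. By Lemma \ref{lem:skew}, $Q=JM$ for a polynomial $M$. Both $J$ and $M$ have degree at most $N$.

Let $v$ be a point of the orbit $G.w$ that minimizes $\delta(z,v)$. By Lemma \ref{lem:triangle}, for every $h\in G$,
\[
\delta(v,h.w)\leqslant\delta(v,z)+\delta(z,h.w)\leqslant2\delta(z,h.w).
\]
In other words, $|L_h(v)|\leqslant4|L_h(z)|$. Since $L_h$ is affine, $|L_h|\leqslant4|L_h(z)|$ on the whole segment $[v,z]$. Lemma \ref{lem:product} therefore gives
\[
|J(v)|\,|M(z)|\leqslant A_N\max_{[v,z]}|Q|\leqslant4^NA_N\sum_{g\in G}\prod_{h\neq g}|L_h(z)|^{n+1}.
\]
As $|J(v)|=|J(w)|$, multiplying both sides by $c_n|G|^{-1}|J(z)|\prod_{h\in G}|L_h(z)|^{-n-1}$ yields the claim.
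\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By continuity we may assume that $J(z)J(w)\neq0$. Let $t=|J(z)|/|J(w)|$. Since $|\frac2p-1|\leqslant1$, Proposition \ref{prop:key} applied to $(z,w)$ and to $(w,z)$ gives
\[
|K_{G,p}(z,w)|=t^{\frac2p-1}|K_G(z,w)|\leqslant\max(t,t^{-1})\,|K_G(z,w)|\leqslant C\,S(z,w).\qedhere
\]
\end{proof}

The passage to the corollary follows the lines of \cite{DM,CM}. At the endpoints it adapts the usual argument for the ball, as in \cite[Theorem 1.16]{DM}.

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $1<p<\infty$. The operator
\[
P^+F(z)=\int_{B_n}|K_{B_n}(z,w)|F(w)\,dw
\]
is bounded on $L^p(B_n)$; see \cite{FR} or \cite[Theorem 2.10]{Zhu}. Given $f\in L^2(D)\cap L^p(D)$, put $F=|J|^{2/p}|f\circ\pi|$. By \eqref{eq:change}, \eqref{eq:KGp} and \eqref{eq:main},
\[
|J(z)|^{\frac2p}\,|P_Df(\pi(z))|\leqslant\int_{B_n}|K_{G,p}(z,w)|F(w)\,dw\leqslant C\sum_{g\in G}P^+F(g.z).
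\]
Taking norms in $L^p(B_n)$ and using \eqref{eq:change} on both sides, we obtain \eqref{eq:basic} with constant $C|G|\,\|P^+\|_{L^p\to L^p}$.

Since $P_D$ is self-adjoint and $D$ is bounded, \eqref{eq:basic} for $p=1$ implies \eqref{eq:basic} for $p=\infty$. So it suffices to rule out the latter. If it held, testing on $f=\ol{\operatorname{sgn}K_D(\zeta,\cdot)}$ and evaluating the continuous function $P_Df$ at $\zeta$ would give $\sup_{\zeta\in D}\int_D|K_D(\zeta,\cdot)|<\infty$. By \eqref{eq:change}, \eqref{eq:bell} and the boundedness of $J$ on $B_n$, we would then have
\begin{equation}\label{eq:endpoint}
\sup_{z\in B_n}\int_{B_n}|K_G(z,w)|\,|J(w)|\,dw<\infty.
\end{equation}
Choose a unit vector $\xi$ with $J(\xi)\neq0$ and $g.\xi\neq\xi$ for all $g\neq\id$; this excludes only finitely many proper subspaces. For a small neighborhood $U$ of $\xi$ and $z,w\in U\cap B_n$, the factor $|J(w)|$ is bounded away from zero and the terms of $K_G(z,w)$ with $g\neq\id$ are bounded. Hence \eqref{eq:endpoint} implies that $\int_{U\cap B_n}|K_{B_n}(r\xi,\cdot)|$ stays bounded as $r\to1^-$. On $B_n\setminus U$ the functions $K_{B_n}(r\xi,\cdot)$, $0\leqslant r<1$, are uniformly bounded. This contradicts the fact that $\int_{B_n}|K_{B_n}(r\xi,\cdot)|\to\infty$ as $r\to1^-$ \cite[Proposition 1.4.10]{Rud80}.
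\end{proof}

\end{document}
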